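\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\begin{document}
\title{Schr\"odinger--Newton--Hooke system in higher dimensions:\\
Stationary states from a scalar fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Schr\"odinger--Newton--Hooke (SNH) system models a self-gravitating quantum gas in a harmonic trap. Ficek proved that in dimensions $d\geq 6$ it has, for each central value of the field, a unique radial ground state and radial excited states with any prescribed number of zeros. We give a simpler proof, valid for all $d\geq 3$. Each value of the shooting parameter generates a potential, and we map the parameter to the $n$-th eigenvalue of that potential. After a cutoff of the density, this is a continuous map of an explicit interval into itself. At a fixed point the cutoff is inactive and we obtain a state with $n$ zeros. Ground and excited states are thus found together, by one application of the intermediate value theorem.
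\end{abstract}

\maketitle

\section{Introduction}
The subject of this note is the Schr\"odinger--Newton--Hooke (SNH) system
\begin{equation*}
i\partial_t\psi=-\Delta\psi+|x|^2\psi+v\psi,\qquad \Delta v=|\psi|^2,
\end{equation*}
on $\mathbb{R}^d$ with $d\geq 3$. It arises as a nonrelativistic limit for scalar perturbations of anti-de Sitter spacetime \cite{Biz18}, which makes its higher-dimensional versions interesting. The system is energy critical for $d=6$. Above this dimension the variational methods commonly applied to such equations \cite{Mor17} lose compactness.

Setting $\psi=e^{-i\omega t}f(r)$, with $r=|x|$ and real $f$ and $\omega$, we get
\begin{equation}\label{eqn:stat}
-\Delta f+r^2f+vf=\omega f,\qquad \Delta v=f^2,
\end{equation}
where now $\Delta=\partial_r^2+\frac{d-1}{r}\partial_r$. We call a function \emph{regular} if it belongs to $C^2[0,\infty)$ and its derivative vanishes at $r=0$. A \emph{stationary state} is a solution $(f,v,\omega)$ of system \eqref{eqn:stat} in which $f$ and $v$ are regular and tend to zero at infinity. It is a \emph{ground state} if $f>0$. Our aim is to prove the following.

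\medskip
\noindent\textbf{Theorem.} \textit{Let $d\geq 3$ and $b>0$.}

(i) \textit{For every integer $n\geq 0$ there is a stationary state such that $f(0)=b$ and $f$ has exactly $n$ zeros. The function $f$ is smooth and decays exponentially, and}
\begin{equation}\label{eqn:range}
d+4n\leq \omega-v(0)\leq (d+4n)\sqrt{1+\frac{b^2}{2d}}.
\end{equation}

(ii) \textit{There is only one ground state with $f(0)=b$. It satisfies $f'(r)<0$ for all $r>0$.}
\medskip

For $d\geq 6$, and without the estimate \eqref{eqn:range}, this is the main result of Ficek \cite[Sec.~II]{Fic21}. His proof, revisited in \cite{Fic23,Fic22}, is a shooting argument of the kind used for the untrapped system in \cite{Tod99,Cho08,Stu10}. It depends on a description of the trial solutions that miss the target, which may blow up at a finite radius. One needs a classification of their behaviours, a combination of four Pohozaev-type identities (this is where $d\geq 6$ enters), a scaling limit leading to a Bessel function, and control of how zeros and extrema appear as the parameter varies.

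The proof below uses none of these. We regard $f$ as an eigenfunction in the potential that it generates, so that its nodal count and decay come from the linear theory. This point of view is old: Wolkowisky \cite{Wol72} combined it with the Schauder--Tychonoff theorem to solve the atomic Hartree equations, see also \cite[Sec.~III.3]{Lio87}. We add two observations. The first is that the initial value problem reduces the candidate potentials to a one-parameter family, so a fixed point is needed only on an interval. The second is that an eigenfunction in an increasing potential is largest at the origin. Prescribing $f(0)$ therefore confines the potential between two harmonic ones, whether or not the dimension is supercritical.

In Section \ref{sec:exist} we prove the theorem. Section \ref{sec:omega} draws some consequences for the frequency, and Section \ref{sec:summary} comments on the scope of the method.

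\section{Existence of stationary states}\label{sec:exist}
For a continuous function $\rho$, the unique regular solution of $\Delta u=\rho$ with $u(0)=0$ is
\begin{equation*}
K[\rho](r)=\frac{1}{d-2}\int_0^r\left[1-\left(\frac{s}{r}\right)^{d-2}\right]\rho(s)\,s\,ds.
\end{equation*}
If $\rho\geq 0$, then $K[\rho]$ is nonnegative and nondecreasing. Moreover,
\begin{equation}\label{eqn:K}
K[1]=\frac{r^2}{2d},\qquad \sup|K[\rho]|\leq\int_0^\infty|\rho(s)|\,s\,ds.
\end{equation}
In terms of $w=v-v(0)$ and of the shooting parameter $c=\omega-v(0)$ used in \cite{Fic21}, system \eqref{eqn:stat} with $f(0)=b$ reads
\begin{equation}\label{eqn:ivp}
f=b+K[(r^2+w-c)f],\qquad w=K[f^2].
\end{equation}
Conversely, a global solution of system \eqref{eqn:ivp} with exponentially decaying $f$ gives a stationary state. Indeed, $w$ then has a finite limit, and we take $v=w-w(\infty)$, which is the Newtonian potential of $f^2$, and
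\begin{equation}\label{eqn:omega}
\omega=c-w(\infty)=c-\frac{1}{d-2}\int_0^\infty f(s)^2\,s\,ds.
\end{equation}

We shall use two textbook facts about the \emph{linear} equation
\begin{equation}\label{eqn:lin}
-\Delta f+Vf=cf,
\end{equation}
where $V$ is a given continuous function on $[0,\infty)$ with $V\geq r^2$.

\textit{Sturm's oscillation theorem} \cite[Ch.~14]{Wei87}. The values of $c$ for which Eq.\ \eqref{eqn:lin} has a nonzero regular solution in $L^2(r^{d-1}dr)$ form a sequence $\lambda_0[V]<\lambda_1[V]<\dots$, and the solution belonging to $\lambda_n[V]$ has exactly $n$ zeros.

\textit{Comparison of eigenvalues} (the min-max principle \cite[Sec.~XIII.1]{Ree78}). If two such potentials satisfy $V\leq\tilde V+a$ with a constant $a$, then $\lambda_n[V]\leq\lambda_n[\tilde V]+a$.

We also recall the radial spectrum of the harmonic oscillator, $\lambda_n[\kappa^2r^2]=\kappa(d+4n)$.

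The one estimate that we need is linear as well. \textit{Let $V\geq r^2$ be $C^1$ and nondecreasing, and let $f$ be a regular solution of Eq.\ \eqref{eqn:lin} with $f(0)=b$ and $\liminf_{r\to\infty}|f(r)|=0$. If $R>0$ and $R^2\geq c+1$, then}
\begin{equation}\label{eqn:bound}
|f(r)|\leq b\min\{1,e^{R-r}\}\qquad\mbox{\textit{for all }} r\geq 0.
\end{equation}

To prove it, let $z=\pm f-|f(R)|e^{R-r}$. For $r\geq R$ we have $V-c\geq 1$ and $\Delta e^{-r}\leq e^{-r}$, so $\Delta z\geq(V-c)z$. Hence $z$ has no positive local maximum in $(R,\infty)$. Since $z(R)\leq 0$ and $\liminf_{r\to\infty}z\leq 0$, it follows that $z\leq 0$ there, that is,
\begin{equation*}
|f(r)|\leq|f(R)|e^{R-r}\qquad\mbox{for } r\geq R.
\end{equation*}
It remains to show that $|f|\leq b$. By the decay just proved, $f^2$ attains its maximum at some $r_0\geq 0$. At this point $f'=0$ and $(c-V)f^2=-f\Delta f\geq 0$. Consider
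\begin{equation*}
G=r^2\left[f'^2+(c-V)f^2\right]+2rff'+(d-2)f^2.
\end{equation*}
Differentiating and using $f''+(c-V)f=-\frac{d-1}{r}f'$, we find
\begin{equation*}
G'=-2(d-3)\,rf'^2-r^2V'f^2\leq 0.
\end{equation*}
Therefore $(d-2)f(r_0)^2\leq G(r_0)\leq G(0)=(d-2)b^2$, and the bound \eqref{eqn:bound} is proved.

Bounding extrema by a monotone quadratic expression is Sonin's classical method \cite[Sec.~7.31]{Sze75}. The square bracket in $G$ was used in \cite{Stu10} to bound the amplitude, and with it the potential, in a part of the oscillatory region.

\subsection{Ground and excited states}\label{subsec:states}
We prove part (i) for all $n$ at once. Fix $b>0$ and $n\geq 0$, and put
\begin{gather*}
\kappa=\sqrt{1+\frac{b^2}{2d}},\qquad c_-=d+4n,\qquad c_+=\kappa c_-,\\
R=\sqrt{c_++1},\qquad g(r)=b\min\{1,e^{R-r}\}.
\end{gather*}

\textit{Step 1.} We cut off the density at $g^2$. For $c\in\mathbb{R}$ consider, in place of system \eqref{eqn:ivp},
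\begin{equation}\label{eqn:cut}
\begin{gathered}
f=b+K[(r^2+w-c)f],\\
w=K[\rho],\qquad \rho=\min\{f^2,g^2\}.
\end{gathered}
\end{equation}
This is a Volterra system with a locally bounded kernel and a locally Lipschitz nonlinearity, so Picard iteration gives a unique local solution. By Eq.\ \eqref{eqn:K}, as long as the solution exists,
\begin{equation}\label{eqn:squeeze}
r^2\leq r^2+w\leq\kappa^2r^2.
\end{equation}
Thus $f$ obeys a linear equation whose coefficient is bounded on bounded intervals. By Gr\"onwall's inequality the solution is global, and its value at each $r$ depends continuously on $c$. We denote it by $f_c$, $w_c$, $\rho_c$, and we set $V_c=r^2+w_c$.

\textit{Step 2.} Define
\begin{equation*}
\Lambda(c)=\lambda_n[V_c].
\end{equation*}
Comparison with the two oscillators in Eq.\ \eqref{eqn:squeeze} shows that $c_-\leq\Lambda(c)\leq c_+$. Comparison of $V_c$ with $V_{\tilde c}$, together with Eq.\ \eqref{eqn:K}, gives
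\begin{equation*}
|\Lambda(c)-\Lambda(\tilde c)|\leq\sup|w_c-w_{\tilde c}|\leq\int_0^\infty|\rho_c-\rho_{\tilde c}|\,s\,ds.
\end{equation*}
As $\tilde c\to c$, the integrand tends to zero pointwise, and it is dominated by the integrable function $g(s)^2s$. Hence $\Lambda$ is continuous. By the intermediate value theorem there is $c\in[c_-,c_+]$ such that $\Lambda(c)=c$.

\textit{Step 3.} For this $c$, the function $f_c$ is a regular solution of $-\Delta f+V_cf=\lambda_n[V_c]f$. A regular solution of this linear equation is determined by its value at the origin, so $f_c$ is a multiple of the $n$-th eigenfunction. It therefore has exactly $n$ zeros and is square integrable; in particular $\liminf_{r\to\infty}|f_c|=0$. The potential $V_c$ is $C^1$ and increasing, and $c+1\leq R^2$, so the bound \eqref{eqn:bound} gives $|f_c|\leq g$.

This means that $\rho_c=f_c^2$. Hence $f_c$ and $w_c$ solve the original system \eqref{eqn:ivp}, and $f_c$ decays exponentially. The corresponding stationary state is smooth on $\mathbb{R}^d$ by elliptic regularity, and the inequalities \eqref{eqn:range} say that $c\in[c_-,c_+]$. Part (i) is proved.

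\subsection{Uniqueness and monotonicity of ground states}
For part (ii) we use the standard Wronskian comparison, as in \cite{Cho08,Stu10,Fic21}. The decay that it requires is supplied by the bound \eqref{eqn:bound}, which applies to every stationary state with $V=r^2+w$.

Take two ground states $f_1$, $f_2$ with the same central value $b$ and with parameters $c_1$, $c_2$. If $c_1=c_2$, the states coincide, by uniqueness for the Volterra system \eqref{eqn:ivp} and by Eq.\ \eqref{eqn:omega}. Suppose that $c_1>c_2$ and let
\begin{equation*}
\mu=r^{d-1}(f_1f_2'-f_2f_1')=r^{d-1}f_1^2\,(f_2/f_1)'.
\end{equation*}
Then $\mu(0)=0$ and
\begin{equation*}
\mu'=r^{d-1}f_1f_2\,\delta,\qquad \delta=c_1-c_2+K[f_2^2-f_1^2].
\end{equation*}
We have $\delta(0)>0$. If $\delta$ had a first zero $r_1$, then on $(0,r_1)$ we would have $\mu>0$, hence $f_2>f_1$, and so $\delta(r_1)\geq c_1-c_2>0$. Thus $\delta>0$ everywhere, and $\mu$ increases strictly from zero. On the other hand, by the bound \eqref{eqn:bound} the functions
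\begin{equation}\label{eqn:flux}
r^{d-1}f_i'(r)=\int_0^r\left[s^2+w_i(s)-c_i\right]f_i(s)\,s^{d-1}\,ds
\end{equation}
are bounded. Since $f_i\to 0$, we get $\mu\to 0$ at infinity. This contradiction proves uniqueness.

Finally, suppose that the ground state has $f'(r_1)\geq 0$ for some $r_1>0$. The square bracket in Eq.\ \eqref{eqn:flux} is strictly increasing, so it must be positive at $r_1$ and beyond. Then $f'>0$ on $(r_1,\infty)$, which is impossible for a positive function tending to zero. This completes the proof of the theorem.

\section{Behaviour of the frequency}\label{sec:omega}
The same estimates describe how the states depend on $b$. Nothing in this section is needed for the theorem.

\subsection{Bounds}
Consider any stationary state with $f(0)=b$ and $n$ zeros. By the bound \eqref{eqn:bound}, $f$ is square integrable and Eq.\ \eqref{eqn:squeeze} holds. Hence $c=\lambda_n[r^2+w]\in[c_-,c_+]$, and then $|f|\leq g$. So the estimate \eqref{eqn:range} holds for all such states, and they correspond exactly to the fixed points of $\Lambda$.

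Since $0\leq w\leq w(\infty)$, comparison of eigenvalues also gives $d+4n\leq c\leq d+4n+w(\infty)$. By Eq.\ \eqref{eqn:omega},
\begin{equation*}
d+4n-\frac{1}{d-2}\int_0^\infty g(s)^2\,s\,ds\leq\omega\leq d+4n.
\end{equation*}
In particular $\omega=d+4n+\mathcal{O}(b^2)$ as $b\to 0$.

The states can be chosen so that $c$ increases with $n$, as in \cite{Fic21}. Indeed, a state with $n$ zeros and parameter $c$ also solves system \eqref{eqn:cut} set up for $n+1$, whose cutoff is larger. For that system $\Lambda(c)=\lambda_{n+1}[V_c]>c$, so $\Lambda$ has a fixed point to the right of $c$.

\subsection{Continuity}
By part (ii), the frequency of the ground state is a function $\omega(b)$. We recover its continuity, shown in \cite{Fic21} for $d\geq 6$. Let $b_k\to b>0$. The parameters $c_k$ of the ground states $f_k$ are bounded by Eq.\ \eqref{eqn:range}. Hence all $f_k$ lie below one bounded, exponentially decaying function $g$, and they solve system \eqref{eqn:cut} with this common cutoff.

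Every subsequence has a further subsequence along which $c_k$ converges. Along it, $f_k$ converges pointwise to a solution $f$ of system \eqref{eqn:cut} with $f(0)=b$ and $0\leq f\leq g$. A zero of $f$ would be a double zero of a nontrivial solution of a linear equation, so $f>0$. Thus $f$ is the ground state with central value $b$, and dominated convergence in Eq.\ \eqref{eqn:omega} gives $\omega(b_k)\to\omega(b)$.

\section{Summary}\label{sec:summary}
We have obtained the radial stationary states of the SNH system with a given central value from the scalar equation $\lambda_n[V_c]=c$. Its solvability rests on the inequality $|f|\leq f(0)$, which holds for all $d\geq 3$ and all $n$. For this reason neither the critical dimension nor the excited states need separate treatment.

Our bounds degenerate as $b\to\infty$, and we have not considered the singular solutions or the large $b$ asymptotics of $\omega(b)$, which are separate topics of \cite{Fic21}. Uniqueness of excited states is left open there, and we do not settle it. In the present setting it is the question whether $\Lambda$ has only one fixed point when $n\geq 1$.

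\begin{thebibliography}{99}

\bibitem{Biz18} P.~Bizo\'n, O.~Evnin, and F.~Ficek, \textit{A nonrelativistic limit for AdS perturbations}, J. High Energy Phys. \textbf{12} (2018), arXiv:1810.10574.

\bibitem{Mor17} V.~Moroz and J.~Van Schaftingen, \textit{A guide to the Choquard equation}, J. Fixed Point Theory Appl. \textbf{19}, 773 (2017), arXiv:1606.02158.

\bibitem{Fic21} F.~Ficek, \textit{Schr\"odinger-Newton-Hooke system in higher dimensions: Stationary states}, Phys. Rev. D \textbf{103}, 104062 (2021), arXiv:2104.00149.

\bibitem{Fic23} F.~Ficek, \textit{Stationary solutions of semilinear Schr\"odinger equations with trapping potentials in supercritical dimensions}, Arch. Math. (Brno) \textbf{59}, 31 (2023), arXiv:2210.14014.

\bibitem{Fic22} F.~Ficek, \textit{Nonlinear Schr\"odinger equations with trapping potentials in higher dimensions}, PhD thesis, Jagiellonian University, arXiv:2210.09120.

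\bibitem{Tod99} P.~Tod and I.~M.~Moroz, \textit{An analytical approach to the Schr\"odinger-Newton equations}, Nonlinearity \textbf{12}, 201 (1999).

\bibitem{Cho08} P.~Choquard, J.~Stubbe, and M.~Vuffray, \textit{Stationary solutions of the Schr\"odinger-Newton model -- an ODE approach}, Differential Integral Equations \textbf{21}, 665 (2008), arXiv:0712.3103.

\bibitem{Stu10} J.~Stubbe and M.~Vuffray, \textit{Bound states of the Schr\"odinger-Newton model in low dimensions}, Nonlinear Anal. \textbf{73}, 3171 (2010), arXiv:0812.2152.

\bibitem{Wol72} J.~H.~Wolkowisky, \textit{Existence of solutions of the Hartree equations for $N$ electrons. An application of the Schauder-Tychonoff theorem}, Indiana Univ. Math. J. \textbf{22}, 551 (1972).

\bibitem{Lio87} P.-L.~Lions, \textit{Solutions of Hartree-Fock equations for Coulomb systems}, Commun. Math. Phys. \textbf{109}, 33 (1987).

\bibitem{Wei87} J.~Weidmann, \textit{Spectral Theory of Ordinary Differential Operators}, Lecture Notes in Mathematics 1258 (Springer, Berlin, 1987).

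\bibitem{Ree78} M.~Reed and B.~Simon, \textit{Methods of Modern Mathematical Physics IV: Analysis of Operators} (Academic Press, New York, 1978).

\bibitem{Sze75} G.~Szeg\H{o}, \textit{Orthogonal Polynomials}, 4th ed. (American Mathematical Society, Providence, 1975).

\end{thebibliography}

\end{document}
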